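\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bottom=1.4in,right=1in,top=1in,left=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ud{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{{\mathcal E}}
\def\bS{{\mathbf S}}
\def\var{\varepsilon}
\def\hO{\hat{\Omega}}
\def\hu{\hat{u}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Strong solutions of nonlocal equations]{Strong and pointwise solutions of nonlinear, nonlocal elliptic and parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chill and Warma realize a general class of nonlinear, nonlocal operators as $j$-subgradients and solve the associated elliptic and parabolic problems in a weak sense. They ask whether the solutions are strong. We first prove that they are, in the sense of their definition and in the full generality of their framework. We then consider the classical principal value for operators of fractional $p$-Laplace type, with arbitrary $p\in ]1,\infty[$ and order $\theta\in ]0,1[$. Every weak solution with locally integrable right hand side satisfies the equation pointwise almost everywhere, provided that the kernel is a measurable, translation invariant kernel times a coefficient which is H\"older continuous of order $\alpha>\max\{0,\theta p-p+1\}$. Counterexamples show that this threshold is sharp for every $p$, every $\theta$ and every dimension. For data with higher integrability we also obtain convergence in $L^2_{loc}$, with a locally square integrable majorant. The main tools are a nonlocal Bochner inequality, a nonlinear Poincar\'e inequality of second order, and a truncation of the right hand side which leaves the solution unchanged on a large set.
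\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the meaning of the equations in the system
\begin{equation}\label{eq.cp}
\begin{cases}
\displaystyle \partial_t\hu(t,x)+P.V.\int_{\hO}\varphi(x,y,\hu(t,x)-\hu(t,y))\ud\mu(y)=f(t,x) & \text{in } ]0,\infty[\times\Omega,\\[2mm]
\displaystyle P.V.\int_{\hO}\varphi(x,y,\hu(t,x)-\hu(t,y))\ud\mu(y)=0 & \text{in } ]0,\infty[\times(\hO\setminus\Omega),\\
\hu(0,x)=u_0(x) & \text{in }\Omega,
\end{cases}
\end{equation}
and in its stationary counterpart. The set $\Omega$ is a measurable part of a measure space $(\hO,\mu)$, and $\varphi$ is increasing in the last variable. The basic example lives on open subsets of $\R^N$ and is given by
\begin{equation}\label{eq.model}
\varphi(x,y,s)=k(x,y)\,|s|^{p-2}s\;1_{\bS}(x,y),\qquad \frac{C_1}{|x-y|^{N+\theta p}}\le k(x,y)\le\frac{C_2}{|x-y|^{N+\theta p}},
\end{equation}
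where $p\in]1,\infty[$, $\theta\in]0,1[$, and $\bS$ is the set of interacting pairs. It includes the fractional $p$-Laplace operator with exterior conditions and its regional version.

Chill \& Warma \cite{ChWa26} treat \eqref{eq.cp} as a gradient system in $L^2(\Omega)$. Their central results, the identification of the operator \cite[Theorem 3.5]{ChWa26} and the resulting well-posedness theorem \cite[Corollary 3.7]{ChWa26}, produce weak solutions: the principal value is defined by duality, and no truncated integral is shown to converge. Whether these solutions are strong is left open in \cite[Remark 3.6]{ChWa26}, also for quadratic energies on open subsets of $\R^N$. The question goes back to Claus \& Warma \cite[Section 3]{ClWa20}, who ask for the existence of the classical principal value almost everywhere.

We strengthen both results of Chill and Warma and answer both versions of the question. Under the hypotheses of \cite[Theorem 3.5]{ChWa26}, every elliptic extension is a strong solution as defined there (Theorem \ref{thm.abstract}). That definition involves only convergence against test functions, and the proof is short. Our main result, Theorem \ref{thm.main}, concerns the classical principal value in the case \eqref{eq.model}. Suppose that $k(x,y)=a(x,y)\kappa(x-y)$, with $\kappa$ merely measurable and $a$ H\"older continuous of order
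\begin{equation}\label{eq.alpha}
\alpha>\alpha_0:=\max\{0,\theta p-p+1\}.
\end{equation}
Then the integrals over $\{|x-y|>\var\}$ converge almost everywhere to the right hand side, which only has to be locally integrable. At $\alpha=\alpha_0$ this is false, for all $N$, $p$ and $\theta$ (Theorem \ref{thm.sharp}).

Let us compare this with the literature. For the fractional Laplace operator on $\R^N$, the equivalence of the weak and the singular integral definitions is classical; see Kwa\'snicki \cite{Kw17}. On domains one has the interior $W^{2\theta}_2$-regularity of Biccari, Warma \& Zuazua \cite{BWZ17}. We claim no novelty for this linear operator. For $p\ne2$, Iannizzotto, Mosconi \& Squassina \cite[Section 2]{IMS16} define almost everywhere solutions and strong solutions, the latter by convergence in $L^1_{loc}$. They show that strong solutions are weak, and that the principal value exists for functions of class $C^{1,\gamma}$ with $\gamma$ large enough; compare \cite[Lemma 3.9]{ChWa26}. Korvenp\"a\"a, Kuusi \& Lindgren \cite{KKL19} relate weak solutions to viscosity solutions, for which the operator is evaluated on smooth test functions.

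Regularity theory yields the principal value in particular cases, for instance for homogeneous equations of sufficiently low order; see Brasco, Lindgren \& Schikorra \cite{BLS18} and Giovagnoli, Jesus \& Silvestre \cite{GJS25}. However, for bounded data the H\"older exponent is $\min\{1,\theta p/(p-1)\}$, with a logarithmic loss if $\theta p=p-1$ (Biswas \& Topp \cite{BiTo25}, Xiao \cite{Xi26}), and this does not make the integral converge. To our knowledge, for $p\neq 2$ Theorem \ref{thm.main} is new already for the fractional $p$-Laplace operator and bounded data.

The closest result in spirit is local. Cianchi \& Maz'ya \cite{CiMa18} use an identity of Bochner type to prove that $\Delta_pu\in L^2_{loc}$ implies $|\nabla u|^{p-2}\nabla u\in W^1_{2,loc}$. Our substitute is the following observation. If $D_h$ is the difference operator with step $h$ and $J$ is increasing, then $D_lJ(D_hu)$ and $D_hJ(D_lu)$ both have the sign of $D_hD_lu$. Their product is therefore nonnegative, and its integral is essentially the square of the $L^2$-norm of the operator.

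In Section \ref{sec.abstract} we recall the framework of \cite{ChWa26} and prove the abstract theorem. Section \ref{sec.main} contains the main theorem and its application to \eqref{eq.cp}. The Bochner inequality is the subject of Section \ref{sec.bochner}. In Section \ref{sec.affine} we show that it controls the distance of a solution from affine functions, and in Section \ref{sec.conv} we deduce the convergence for translation invariant kernels. Section \ref{sec.general} deals with coefficients and integrable data. The counterexamples are in Section \ref{sec.examples}.

\section{Strong solutions in the general framework}\label{sec.abstract}

Let $(\hO,\mathcal A,\mu)$ be $\sigma$-finite, and let $\Phi:\hO\times\hO\times\R\to[0,\infty[$ satisfy the standard conditions of \cite[Section 3]{ChWa26}. That is, $\Phi$ is measurable and symmetric in $(x,y)$, even and convex in $s$, and zero for $s=0$; both $\Phi$ and its conjugate satisfy the $\Delta_2$-condition; and $\bS_\Phi=\{(x,y):\Phi(x,y,\cdot)\ne0\}$ satisfies the thickness condition. As in \cite[Theorem 3.5]{ChWa26}, we assume that $\varphi=\partial_s\Phi$ exists and is continuous in $s$. The energy
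\[
\E(v)=\frac12\iint\Phi(x,y,v(x)-v(y))\ud\mu(y)\ud\mu(x)
\]
is defined on the space $W=W^{\Phi,2}(\hO,\Omega)$ of functions of finite energy with $j(v):=v|_\Omega\in L^2(\Omega)$. The norm of $v$ is the sum of $\|j(v)\|_{L^2}$ and the Luxemburg norm of $v(x)-v(y)$, so that $\|\,|v|\,\|\le\|v\|$.

We use two facts. First, every null sequence in $W$ has a subsequence tending to $0$ almost everywhere \cite[Lemma 3.1]{ChWa26}. Second, $(u,f)$ belongs to the $j$-subgradient $\partial_j\E$ if and only if $u$ has an extension $\hu\in W$, called an {\em elliptic extension}, such that
\begin{equation}\label{eq.weak.abs}
\frac12\iint\varphi(x,y,\hu(x)-\hu(y))(v(x)-v(y))\ud\mu(y)\ud\mu(x)=\int_\Omega fv\ud\mu\qquad(v\in W).
\end{equation}
The double integral converges absolutely for all $\hu,v\in W$ \cite[Lemma 3.3, Theorem 3.5]{ChWa26}.

Given a space $\mathcal D\subseteq W$ of test functions, $\hu$ is called a {\em strong solution} in \cite{ChWa26} if there are measurable, symmetric sets $\bS_n$ increasing to $\bS_\Phi$ such that
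\begin{equation}\label{eq.strong.abs}
\lim_{n\to\infty}\iint_{\bS_n}\varphi(x,y,\hu(x)-\hu(y))\,v(x)\ud\mu(y)\ud\mu(x)=\int_\Omega fv\ud\mu\qquad(v\in\mathcal D),
\end{equation}
each integral being absolutely convergent.

\begin{theorem}\label{thm.abstract}
Let $u,f\in L^2(\Omega)$. Then $(u,f)\in\partial_j\E$ if and only if $u$ has an extension $\hu\in W$ which is a strong solution with $\mathcal D=W$. In that case every elliptic extension is a strong solution, for every choice of $\mathcal D\subseteq W$.
\end{theorem}

\begin{proof}
The set $\mathcal C=\{v\in W:v\ge0,\ \|v\|\le1\}$ is convex. By the first fact, it is bounded in probability with respect to any probability measure equivalent to $\mu$. A convex set of nonnegative random variables which is bounded in probability is bounded in $L^1$ for some equivalent probability measure (Brannath \& Schachermayer \cite[Lemma 2.3]{BrSc99}). Hence there is an integrable $w:\hO\to]0,\infty[$ with $W\subseteq L^1(w\mu)$. The sets $X_n=\{w\ge1/n\}$ have finite measure and increase to $\hO$, and every $v\in W$ is integrable on $X_n$.

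For an elliptic extension $\hu$ put
\[
\bS_n:=\{(x,y)\in\bS_\Phi\cap(X_n\times X_n):|\varphi(x,y,\hu(x)-\hu(y))|\le n\}.
\]
The integral in \eqref{eq.strong.abs} converges absolutely for every $v\in W$. By antisymmetry it equals the left hand side of \eqref{eq.weak.abs} restricted to $\bS_n$. Dominated convergence now gives \eqref{eq.strong.abs}. The same symmetrization, for any admissible sequence $(\bS_n)$, gives the converse.
\end{proof}

\section{The principal value on open subsets of $\R^N$}\label{sec.main}

From now on $N\ge1$, $p\in]1,\infty[$ and $\theta\in]0,1[$ are fixed. We write $J(s)=|s|^{p-2}s$, for numbers and for vectors, and
\[
p'=\frac p{p-1},\qquad \gamma=\min\{1,p-1\},\qquad \omega=p-1-\theta p>-1 .
\]
The symbols $\lesssim$ and $\approx$ denote inequalities up to positive constants, and $B_r$ is the ball of radius $r$ about $0$.

Let $K\ge0$ be measurable and symmetric on $\R^N\times\R^N$, with $K(x,y)\lesssim|x-y|^{-N-\theta p}$. Let $U\subseteq\R^N$ be open and $\alpha\in]0,1]$. We call $K$ {\em $\alpha$-regular in $U$} if every point of $U$ is the centre of a ball $B$ such that
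\[
K(x,y)=a(x,y)\,\kappa(x-y)\qquad(x,y\in B),
\]
where $a\in C^{0,\alpha}(\bar B\times\bar B)$ is symmetric and strictly positive, and $\kappa$ is even and measurable with $\kappa(h)\approx|h|^{-N-\theta p}$. For a measurable $u:\R^N\to\R$ and $\var>0$ put
\[
A_\var u(x)=\int_{|x-y|>\var}K(x,y)J(u(x)-u(y))\ud y,\qquad T_\var u(x)=\int_{|x-y|>\var}K(x,y)|u(y)|^{p-1}\ud y .
\]
We call $u$ a {\em weak solution in $U$} with right hand side $f\in L^1_{loc}(U)$ if $u\in W^\theta_{p,loc}(U)$, if all tails $T_\var u$ belong to $L^1_{loc}(U)$, and if
\[
\frac12\iint K(x,y)J(u(x)-u(y))(v(x)-v(y))\ud y\ud x=\int fv\qquad(v\in C^\infty_c(U)).
\]
Under the customary condition $\int|u(y)|^{p-1}(1+|y|)^{-N-\theta p}\ud y<\infty$ the tails are locally bounded.

\begin{theorem}\label{thm.main}
Let $K$ be $\alpha$-regular in $U$ for some $\alpha$ satisfying \eqref{eq.alpha}, and let $u$ be a weak solution in $U$ with right hand side $f\in L^1_{loc}(U)$.
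\begin{itemize}
\item[(a)] For almost every $x\in U$ one has $\lim_{\var\to0+}A_\var u(x)=f(x)$.
\item[(b)] Let $r=2$ if $\alpha>\theta$, and $r=\max\{2,p'\}$ otherwise. If $f$ and all tails belong to $L^r_{loc}(U)$, then
\[
\sup_{\var>0}|A_\var u|\in L^2_{loc}(U)\qquad\text{and}\qquad A_\var u\to f\text{ in }L^2_{loc}(U).
\]
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec.general}. We first apply the theorem in the situation of \cite[Example 3.8]{ChWa26}.

\begin{corollary}[\bf Pointwise solutions of the elliptic and the parabolic problem]\label{cor.main}
Let $\Omega\subseteq\hO\subseteq\R^N$ be open, and let $\bS\subseteq\hO\times\hO$ be an open, symmetric set satisfying the thickness condition. Let $\varphi$ be given by \eqref{eq.model}, where $k$ is symmetric and $\alpha$-regular in $\hO$ with $\alpha>\alpha_0$. Put $K=k1_\bS$ and $\Gamma=\{x\in\hO:(x,x)\in\partial\bS\}$.
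\begin{itemize}
\item[(a)] If $(u,f)\in\partial_j\E$ and $\hu$ is an elliptic extension, then $A_\var\hu\to f$ almost everywhere in $\Omega\setminus\Gamma$, and $A_\var\hu\to0$ almost everywhere in $\hO\setminus(\Omega\cup\Gamma)$.
\item[(b)] Let $u_0\in L^2(\Omega)$ and $f\in L^2_{loc}([0,\infty[;L^2(\Omega))$. For almost every $t>0$, the unique solution from \cite[Corollary 3.7]{ChWa26} satisfies the first two lines of \eqref{eq.cp}, with the classical principal value, for almost every $x\notin\Gamma$.
\end{itemize}
If $\bS=\hO\times\hO$, then $\Gamma=\emptyset$, and if $\bS=(\Omega\times\hO)\cup(\hO\times\Omega)$, then $\Gamma\subseteq\partial\Omega$. In these two cases the convergence also holds in $L^2_{loc}(\Omega)$ whenever $p\ge2$ or $\alpha>\theta$.
\end{corollary}

\begin{proof}
Extend $\hu$ and $f$ by zero, and let $U=\{x:(x,x)\in\bS\}$. Since $\hu$ has finite energy, $\hu\in W^\theta_{p,loc}(U)$. The tails are in $L^1_{loc}(U)$, because
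\[
|\hu(y)|^{p-1}\lesssim1+|\hu(x)|^{p-1}+|\hu(x)-\hu(y)|^p .
\]
By \eqref{eq.weak.abs}, Theorem \ref{thm.main} (a) applies in $U$. Near a point $x\in\hO$ with $(x,x)\notin\bar\bS$, the function $A_\var\hu$ is integrable and independent of small $\var$, and \eqref{eq.weak.abs} shows that it equals $f$. This proves (a). Assertion (b) follows, since $(u(t),f(t)-\dot u(t))\in\partial_j\E$ for almost every $t$.

For the two special sets $\bS$, there is $x_0\in\Omega$ with $\int_{\hO}k(x_0,y)|\hu(x_0)-\hu(y)|^p\ud y<\infty$. Thus the tails are locally bounded, and Theorem \ref{thm.main} (b) applies.
\end{proof}

\subsection{Localization}
The assertions of Theorem \ref{thm.main} are local. After a translation and a dilation, it suffices to prove them near $0$, assuming that $\bar B_{20}\subseteq U$ and that $K=a\kappa$ on $B_{20}\times B_{20}$. Put
\[
D_hu(x)=u(x+h)-u(x),\qquad G_h=J(D_hu),\qquad \mathrm d\nu(h)=1_{B_1}(h)\kappa(h)\ud h .
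\]
The measure $\nu$ is even, and the adjoint of $D_h$ is $D_{-h}$. Let $\mathcal T$ be the space of bounded functions in $W^\theta_p(\R^N)$ with compact support in $B_{10}$. With $F=f-A_1u$ one has
\begin{equation}\label{eq.local}
\frac12\iint a(x,x+h)\,G_h(x)D_hv(x)\ud x\ud\nu(h)=\int Fv\qquad(v\in\mathcal T),
\end{equation}
first for smooth $v$ and then by mollification. Note that
\begin{equation}\label{eq.far}
\sup_{\var\ge1}|A_\var u|\lesssim|u|^{p-1}+T_1u .
\end{equation}
We also put
\[
L_\var u=-\int_{|h|>\var}G_h\ud\nu(h),\qquad V_\alpha=\int|h|^\alpha|G_h|\ud\nu(h),
\]
so that $|L_\var u|\le V_1/\var$. In Sections \ref{sec.bochner} and \ref{sec.conv} we consider any functions $u$, $F$ for which
\begin{equation}\label{cond.model}
u\in W^\theta_p(B_{20}),\qquad F,\,V_1\in L^2(B_{10}),\qquad\text{\eqref{eq.local} holds with }a=1 .
\end{equation}

\subsection{Algebraic inequalities}
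For $s,t\ge0$ let $g(s,t)=(s+t)^{p-2}t$, with $g(0,0)=0$. This is the derivative of a shifted power function in the sense of Diening \& Ettwein \cite{DiEt08}. It is continuous, and increasing in $t$. The usual estimate for $J$ reads
\begin{equation}\label{g1}
|J(\xi+\zeta)-J(\xi)|\approx g(|\xi|,|\zeta|).
\end{equation}
Since $t\,\partial_tg/g$ lies between $1$ and $p-1$,
\begin{equation}\label{g2}
\lambda^\gamma g(s,t)\le g(s,\lambda t)\le\lambda^pg(s,t)\quad(\lambda\ge1),\qquad g(s,t+t')\lesssim g(s,t)+g(s,t').
\end{equation}
Since $g(s',t)\approx g(s,t)$ for $t\ge|s-s'|$,
\begin{equation}\label{g3}
g(s',t)\lesssim g(s,t+|s-s'|).
\end{equation}
Finally, put $m(\xi,e)=(|\xi\cdot e|/|\xi|)^{p-2}$ if $p<2$ and $\xi\ne0$, and $m(\xi,e)=1$ otherwise. Then
\begin{equation}\label{g4}
g(|\xi\cdot h|,rt)\le r^{p-1}m(\xi,h/r)\,g(|\xi|,t)\quad(|h|\le r),\qquad\int_{r/2<|h|\le r}m(\xi,h/r)\ud\nu(h)\lesssim r^{-\theta p}.
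\end{equation}
The last bound is uniform in $\xi$, because $p-2>-1$.

\section{A nonlocal Bochner inequality}\label{sec.bochner}

Write $\delta=D_hD_lu(x)$ and
\[
\Theta(x,h,l):=D_lG_h(x)\,D_hG_l(x).
\]
One has $D_lG_h=J(D_hu+\delta)-J(D_hu)$ and $D_hG_l=J(D_lu+\delta)-J(D_lu)$. Both factors have the sign of $\delta$, and by \eqref{g1},
\begin{equation}\label{eq.theta}
0\le\Theta\approx(|D_hu|+|\delta|)^{p-2}(|D_lu|+|\delta|)^{p-2}\,\delta^2 .
\end{equation}

\begin{theorem}\label{thm.bochner}
If \eqref{cond.model} holds, then
\[
\int_{B_1}\iint\Theta(x,h,l)\ud\nu(h)\ud\nu(l)\ud x\lesssim M^2,\qquad\text{where } M:=\|F\|_{L^2(B_{10})}+\|V_1\|_{L^2(B_{10})}.
\]
\end{theorem}

The proof rests on an identity for {\em antisymmetric fields}, that is, functions $X_h(x)$ with $X_{-h}(x+h)=-X_h(x)$. The field $G$ is an example. For $\eta\in C_c^\infty(B_5)$ put
\begin{gather*}
\Div X=\int X_h\ud\nu(h),\qquad\Gamma_\eta X=\int X_h\,D_h\eta\ud\nu(h),\\
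\mathcal Q(X,Y)=\frac14\iiint\eta\,D_lX_h\,D_hY_l\ud x\ud\nu(h)\ud\nu(l).
\end{gather*}

\begin{lemma}\label{lem.identity}
Let $X$, $Y$ be antisymmetric fields such that $\int|X_h|\ud\nu(h)$ and $\int|Y_h|\ud\nu(h)$ belong to $L^2(B_7)$. Then
\begin{equation}\label{eq.identity}
\begin{split}
\mathcal Q(X,Y)={}&\int\Div X\,\Big(\eta\Div Y+\frac12\Gamma_\eta Y\Big)+\frac12\int\Gamma_\eta X\,\Div Y\\
&+\frac14\iiint D_hD_l\eta\;X_hY_l\ud x\ud\nu(h)\ud\nu(l).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The product $D_lX_hD_hY_l$ equals
\[
X_h(x+l)Y_l(x+h)-X_h(x+l)Y_l(x)-X_h(x)Y_l(x+h)+X_h(x)Y_l(x).
\]
In the first three terms take $x+h+l$, $x+l$ and $x+h$, respectively, as the new variable. Antisymmetry and the evenness of $\nu$ give
\[
\mathcal Q(X,Y)=\frac14\iiint\big[\eta(x+h+l)+\eta(x+l)+\eta(x+h)+\eta(x)\big]X_h(x)Y_l(x),
\]
with all four integrals absolutely convergent. The bracket equals $4\eta+2D_h\eta+2D_l\eta+D_hD_l\eta$.
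\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.bochner}]
Let $0<\var<d\le1$ and $1\le r\le4$. Choose $\eta\in C_c^\infty(B_{r+d})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$, $|\nabla\eta|\lesssim1/d$ and $|\nabla^2\eta|\lesssim1/d^2$. Put
\[
X_h=1_{\{|h|\le d\}}G_h,\qquad Y_h=1_{\{\var<|h|\le d\}}G_h,\qquad z=-\Div Y=L_\var u-L_du .
\]

{\bf Step 1: testing the equation.} Define $Y^n$ like $Y$, but with the bounded, nondecreasing Lipschitz function $J_n(s)=\sgn(s)\min\{|s|^{p-1},n|s|,n\}$ in place of $J$. Then $v=\eta\Div Y^n+\frac12\Gamma_\eta Y^n$ belongs to $\mathcal T$. Apply Lemma \ref{lem.identity} to $X^\rho=1_{\{|h|>\rho\}}X$ and $Y^n$. By \eqref{cond.model},
\[
\int v\Div X^\rho=-\frac12\iint X^\rho_hD_hv\ud x\ud\nu(h)\longrightarrow-\int(F-L_du)\,v\qquad(\rho\to0).
\]
Uniformly in $\rho$ and $n$, one has $|\Gamma_\eta X^\rho|+|\Gamma_\eta Y^n|\lesssim1_{B_{r+2d}}V_1/d$ and $|\Div Y^n|\le V_1/\var$. The last integrand in \eqref{eq.identity} is dominated by a multiple of $d^{-2}1_{B_7}|h||l||G_h||G_l|$.

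We let $\rho\to0$ and then $n\to\infty$. On the right hand side we use dominated convergence. On the left hand side we use Fatou's lemma, since both factors have the sign of $\delta$. This yields
\begin{equation}\label{eq.upper}
\mathcal Q(X,Y)\lesssim\frac Md\,\|z\|_{L^2(B_{r+2d})}+\frac{M^2}{d^2}.
\end{equation}

{\bf Step 2: absorption.} As $\Theta\ge0$, one has $\mathcal Q(Y,Y)\le\mathcal Q(X,Y)$. By Lemma \ref{lem.identity}, the difference between $\mathcal Q(Y,Y)$ and $\int\eta z^2$ is also bounded by a multiple of the right hand side of \eqref{eq.upper}. Put $\phi(r)=\|L_\var u\|_{L^2(B_r)}$. From $|L_du|\le V_1/d$ and Young's inequality we obtain
\[
\phi(r)\le\tfrac12\phi(r+2d)+CM/d .
\]
This is also true if $d\le\var$, since $\phi\le M/\var$. We iterate from $r=3$ with $d_i=\frac18(\frac34)^i$, $i\ge0$. The radii stay below $4$ and $\phi(4)<\infty$, so that $\phi(3)\lesssim M$, uniformly in $\var$. Now \eqref{eq.upper} with $r=d=1$ gives $\mathcal Q(X,Y)\lesssim M^2$. The claim follows by monotone convergence as $\var\to0$.
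\end{proof}

\section{Interlude: approximation by affine functions}\label{sec.affine}

For a cube $I$ let $P(I)$ be the set of all $(x,h,l)$ such that the four vertices $x$, $x+h$, $x+l$, $x+h+l$ lie in $I$. The following Poincar\'e inequality does not involve any equation.

\begin{theorem}\label{thm.affine}
Let $I$ be a cube of side length $r$, and let $u:I\to\R$ be measurable. Then there is an affine function $\ell$, with gradient $\xi$, such that
\[
\int_Ig\big(|\xi|,|u-\ell|/r\big)^2\le C(N,p)\,r^{-2N-2(p-1)}\int_{P(I)}\Theta .
\]
\end{theorem}

We start with the linear case, which is an inequality of Whitney type.

\begin{lemma}\label{lem.whitney}
Let $I$ be the unit cube. For every $w\in L^2(I)$ there is an affine $\ell$ with $\|w-\ell\|_{L^2(I)}\lesssim\|D_hD_lw\|_{L^2(P(I))}$.
\end{lemma}

\begin{proof}
The sections $P_x=\{(h,l):(x,h,l)\in P(I)\}$, $x\in I$, have measure at least $c_0=16^{-N}$. Average the identity
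\[
w(x)=D_hD_lw(x)+\big[w(x+h)+w(x+l)-w(x+h+l)\big]
\]
over $P_x$. The average of the bracket is an integral operator with bounded kernel, hence compact on $L^2(I)$.

If the lemma were false, there would be unit vectors $w_n$, orthogonal to the affine functions, with $D_hD_lw_n\to0$ in $L^2(P(I))$. By the averaged identity, a subsequence converges to a unit vector $w$ with $D_hD_lw=0$. The mollifications of $w$ have vanishing Hessian. So $w$ is affine, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.affine}]
Passing to $u(x_0+r\,\cdot)/r$, we may assume that $I$ is the unit cube. We may also assume that $Q:=\int_{P(I)}\Theta<\infty$. Call a pair $(\ell,t)$, with $\ell$ affine and $t>0$, {\em admissible} if $|\{|u-\ell|>t\}|\le c_0/12$. For such a pair write $w=u-\ell$, $\xi=\nabla\ell$ and $Z=\{|w|>6t\}$. For $\vartheta\in]0,1[$ let $\Sigma_\vartheta$ be the set of $(h,l)\in[-1,1]^{2N}$ with $|\xi\cdot h|<\vartheta|\xi|$ or $|\xi\cdot l|<\vartheta|\xi|$. Then $|\Sigma_\vartheta|\lesssim\vartheta$.

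{\bf Step 1: large values.} We claim that for every admissible pair
\begin{equation}\label{eq.large}
\int_Zg(|\xi|,|w|)^2\lesssim Q,\qquad\text{and hence}\qquad\int_Ig(|\xi|,|w|)^2\lesssim Q+g(|\xi|,t)^2 .
\end{equation}
Fix $\vartheta_0=\vartheta_0(N)$ with $|\Sigma_{\vartheta_0}|\le c_0/4$, and let $x\in Z$. The pairs $(h,l)\in P_x$ for which $|w|>t$ at one of the other three vertices have measure at most $c_0/4$. Remove these pairs and $\Sigma_{\vartheta_0}$ from $P_x$. A set of measure at least $c_0/2$ remains, and on it
\[
\tfrac12|w(x)|\le|\delta|\le\tfrac32|w(x)|,\qquad|D_hu(x)-\xi\cdot h|\le3|\delta| .
\]
Thus $|D_hu|+|\delta|\approx|\xi|+|w(x)|$, and likewise for $l$. By \eqref{eq.theta}, $\Theta\approx g(|\xi|,|w(x)|)^2$ on this set. Integration proves \eqref{eq.large}.

{\bf Step 2: improving a pair.} We claim that there is $L=L(N,p)$ with the following property: if $(\ell,t)$ is admissible and $g(|\xi|,t)^2>LQ$, then $(\ell',t/2)$ is admissible for some $\ell'$.

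By \eqref{eq.large}, $|Z|\lesssim1/L$. Put $\tilde w=w1_{I\setminus Z}$, so that $|D_hD_l\tilde w|\le24t$. The triples in $P(I)$ which have a vertex in $Z$, or for which $(h,l)\in\Sigma_\vartheta$, have measure $\lesssim1/L+\vartheta$. For all other triples, $D_hD_l\tilde w=\delta$ and $|D_hu-\xi\cdot h|\le12t$. If moreover $|\delta|>\vartheta t$, then $|D_hu|+|\delta|$ and $|D_lu|+|\delta|$ are comparable to $|\xi|+t$, with constants depending on $\vartheta$. Hence $\Theta\ge c_\vartheta\,g(|\xi|,t)^2$ for such triples, and their measure is at most $1/(c_\vartheta L)$. Altogether
\[
\int_{P(I)}|D_hD_l\tilde w|^2\lesssim t^2(\vartheta+C_\vartheta/L).
\]
By Lemma \ref{lem.whitney} and Chebyshev's inequality, there is an affine $\ell''$ with
\[
|\{|w-\ell''|>t/2\}|\lesssim|Z|+\vartheta+C_\vartheta/L .
\]
Choose first $\vartheta$ small and then $L$ large. Then $(\ell+\ell'',t/2)$ is admissible.

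{\bf Step 3: conclusion.} The pair $(0,t_0)$ is admissible for large $t_0$. Apply Step 2 as long as possible. If the process stops, then $g(|\xi|,t)^2\le LQ$ for the last pair, and \eqref{eq.large} gives the theorem. Otherwise there are admissible pairs $(\ell_n,2^{-n}t_0)$ for all $n$. Each $\ell_n$ is bounded by $2t_0$ on a set of measure at least $1/2$, so a subsequence converges. Then \eqref{eq.large} and Fatou's lemma give the theorem for the limit.
\end{proof}

\section{Convergence for translation invariant kernels}\label{sec.conv}

\begin{theorem}\label{thm.model}
If \eqref{cond.model} holds, then there is a cube $I_0$ centred at $0$ such that $\sup_{\var>0}|L_\var u|\in L^2(I_0)$ and $L_\var u\to F$ almost everywhere in $I_0$.
\end{theorem}

We compare $L_\var u$ with a mollification of $F$ and bound the error by a square function. This is the usual treatment of maximal truncations of linear singular integrals; see Duoandikoetxea \& Rubio de Francia \cite{DuRu86}. In place of the Fourier transform we use affine approximation at all scales, in the spirit of Dorronsoro \cite{Do85}.

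Choose the side length $r_0$ of $I_0$ so that the concentric cube $9I_0$ has diameter less than $1$. Let $r_j=2^{-j}r_0$. Let $\mathcal I_j$ consist of the cubes of side $r_j$ in the dyadic grid of $I_0$ which lie in $5I_0$. For $I\in\mathcal I_j$ let $\ell_I$ and $\xi_I$ be given by Theorem \ref{thm.affine} on $5I$, and put
\[
e(I)^2=\int_{5I}g\big(|\xi_I|,|u-\ell_I|/r_j\big)^2,\qquad c_j^2=r_j^{2\omega}\sum_{I\in\mathcal I_j}e(I)^2 .
\]
The cubes $5I$, $I\in\mathcal I_j$, have bounded overlap, and $|h|,|l|\le5\sqrt Nr_j<1$ on $P(5I)$. Moreover, $2\omega-2N-2(p-1)=-2N-2\theta p$, and
\[
\sum_{j\,:\,5\sqrt Nr_j\ge\max\{|h|,|l|\}}r_j^{-2N-2\theta p}\lesssim\kappa(h)\kappa(l).
\]
Hence Theorems \ref{thm.affine} and \ref{thm.bochner} imply
\begin{equation}\label{eq.l2}
\sum_{j\ge0}c_j^2<\infty .
\end{equation}
For $I\in\mathcal I_j$, $i\ge j$ and $|l|\le r_i$ put
\[
\Psi_{I,i,l}=g\big(|\xi_I|,|D_lu-\xi_I\cdot l|/r_i\big),\qquad E_i(I)=\sup_{|l|\le r_i}\|\Psi_{I,i,l}\|_{L^2(5I)} .
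\]

\begin{lemma}\label{lem.chain}
For $i\ge j$ one has $\displaystyle\Big(\sum_{I\in\mathcal I_j,\,I\subseteq I_0}E_i(I)^2\Big)^{1/2}\lesssim\sum_{n=j}^ir_n^{-\omega}c_n$.
\end{lemma}

\begin{proof}
For $x\in5I$ let $I_n(x)\in\mathcal I_n$ be the cube containing $x$. Let $I'$, $I''$ be consecutive members of the chain $I,I_j(x),\dots,I_i(x)$, and let $r$ be the side length of $I''$. Then $I''\subseteq5I'$. On at least half of $I''$ one has $|\ell_{I'}-\ell_{I''}|\gtrsim r|\xi_{I'}-\xi_{I''}|$, and at each of these points $|u-\ell_{I'}|$ or $|u-\ell_{I''}|$ satisfies a lower bound of the same form. By \eqref{g1} and \eqref{g2},
\[
|J(\xi_{I'})-J(\xi_{I''})|\lesssim|I''|^{-1/2}\big(e(I')+e(I'')\big).
\]
By \eqref{g1}--\eqref{g3},
\[
\Psi_{I,i,l}(x)\lesssim\Psi_{I_i(x),i,l}(x)+|J(\xi_I)-J(\xi_{I_i(x)})| .
\]
Moreover, $\|\Psi_{I',i,l}\|_{L^2(I')}\lesssim e(I')$ for $I'\in\mathcal I_i$, because $D_lu-\xi_{I'}\cdot l=D_l(u-\ell_{I'})$. Telescoping along the chain, we find
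\[
E_i(I)\lesssim\sum_{n=j}^i\Big(\sum_{I'\in\mathcal I_n,\,I'\subseteq5I}e(I')^2\Big)^{1/2}.
\]
The claim follows from Minkowski's inequality and the bounded overlap of the cubes $5I$.
\end{proof}

Let $P_j$ be the convolution with $\varrho_j=r_j^{-N}\varrho(\cdot/r_j)$, where $0\le\varrho\in C_c^\infty(B_1)$ and $\int\varrho=1$. With $H_j=\{r_{j+1}<|h|\le r_j\}$ put
\[
z_j=-\int_{H_j}G_h\ud\nu(h),\qquad s_j=\int_{H_j}|G_h-J(\xi_I\cdot h)|\ud\nu(h)\quad\text{on }I\in\mathcal I_j .
\]

\begin{lemma}\label{lem.orth}
There are $\beta>0$ and $(\tilde c_n)\in\ell^2$ such that, for $0\le j\le i$ and with norms in $L^2(I_0)$,
\[
\|s_j\|\lesssim\tilde c_j,\qquad\|P_jz_i\|+\|z_j-P_iz_j\|\lesssim2^{-\beta(i-j)}\sum_{n=j}^i\tilde c_n .
\]
\end{lemma}

\begin{proof}
In Steps 1--3 we fix $I\in\mathcal I_j$ with $I\subseteq I_0$ and write $\xi=\xi_I$. We estimate on $I$ and sum over $I$ by Lemma \ref{lem.chain}. By \eqref{g1} and \eqref{g4},
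\begin{equation}\label{eq.basic}
|G_h-J(\xi\cdot h)|\lesssim r_i^{p-1}m(\xi,h/r_i)\,\Psi_{I,i,h}\qquad(h\in H_i).
\end{equation}

{\bf Step 1: the term $s_j$.} From \eqref{eq.basic}, Minkowski's inequality and \eqref{g4} we get $\|s_j\|_{L^2(I)}\lesssim r_j^\omega E_j(I)$. Hence $\|s_j\|\lesssim c_j$.

{\bf Step 2: the term $P_jz_i$.} Let $x\in I$ and $v=\varrho_j(x-\cdot)$. By antisymmetry, and since $\int D_hv=0$,
\[
P_jz_i(x)=\frac12\int_{H_i}\int\big(G_h(y)-J(\xi\cdot h)\big)D_hv(y)\ud y\ud\nu(h).
\]
Here $|D_hv|\lesssim r_ir_j^{-N-1}1_{5I}$. By \eqref{eq.basic}, the Cauchy--Schwarz inequality and \eqref{g4}, one has $\|P_jz_i\|_{L^2(I)}\lesssim(r_i/r_j)\,r_i^\omega E_i(I)$. Therefore
\[
\|P_jz_i\|\lesssim2^{-\min\{1,1+\omega\}(i-j)}\sum_{n=j}^ic_n ,
\]
where $1+\omega>0$.

{\bf Step 3: the term $z_j-P_iz_j$ when $\omega<\gamma$.} The function $z_j-P_iz_j$ is an average of the functions $\int_{H_j}D_lG_h\ud\nu(h)$ over $|l|\le r_i$. Put $\lambda=r_j/r_i$, and note that $\delta=(D_lu(x+h)-\xi\cdot l)-(D_lu(x)-\xi\cdot l)$. By \eqref{g1}--\eqref{g4},
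\begin{align*}
|D_lG_h(x)|&\lesssim\lambda^{-\gamma}g(|D_hu|,\lambda|\delta|)\lesssim\lambda^{-\gamma}g\big(|\xi\cdot h|,\lambda|\delta|+|D_hu-\xi\cdot h|\big)\\
&\lesssim\lambda^{-\gamma}r_j^{p-1}m(\xi,h/r_j)\big[\Psi_{I,i,l}(x+h)+\Psi_{I,i,l}(x)+\Psi_{I,j,h}(x)\big].
\end{align*}
Thus $\|z_j-P_iz_j\|_{L^2(I)}\lesssim\lambda^{-\gamma}r_j^\omega(E_i(I)+E_j(I))$, and
\[
\|z_j-P_iz_j\|\lesssim2^{-(\gamma-\max\{\omega,0\})(i-j)}\sum_{n=j}^ic_n .
\]
In view of \eqref{eq.l2}, the lemma holds with $\tilde c_n=c_n$ if $\omega<\gamma$.

{\bf Step 4: the term $z_j-P_iz_j$ when $\omega\ge\gamma$.} In this case $p>2$ and $\omega>0$. By \eqref{eq.l2} and Young's convolution inequality, the sequence
\[
\tilde c_i=r_i^\omega\Big(|\xi_{I_0}|^{p-1}+\sum_{n=0}^ir_n^{-\omega}c_n\Big)\ge c_i
\]
is square summable. Since $g(s,t)\ge t^{p-1}$, one has $|G_l|\lesssim r_i^{p-1}(|\xi_{I_0}|^{p-1}+\Psi_{I_0,i,l})$ for $|l|\le r_i$. So Lemma \ref{lem.chain} gives $\|G_l\|_{L^2(5I_0)}\lesssim r_i^{\theta p}\tilde c_i$. For every $\lambda\ge1$,
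\[
|D_lG_h(x)|\lesssim\lambda^{-1}(|D_hu|+\lambda|\delta|)^{p-1}\lesssim\lambda^{-1}\big[|G_h(x)|+\lambda^{p-1}|G_l(x)|+\lambda^{p-1}|G_l(x+h)|\big].
\]
The choice $\lambda^{p-1}=(r_j/r_i)^{\theta p}$ yields $\|z_j-P_iz_j\|\lesssim\lambda^{-1}(\tilde c_j+\tilde c_i)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.model}]
Put $F_0=F-L_{r_0}u\in L^2(B_{10})$. Testing the equation with $\varrho_n(x-\cdot)$ gives $P_nF_0=\sum_{i\ge0}P_nz_i$ on $I_0$, by dominated convergence. Let $r_{n+1}\le\var<r_n$. Since $h\mapsto J(\xi\cdot h)$ is odd, its integral over $\{\var<|h|\le r_n\}$ vanishes. Hence $|L_\var u-L_{r_0}u-\sum_{j<n}z_j|\le s_n$, and
\[
|L_\var u-L_{r_0}u-P_nF_0|\le R_n:=s_n+\sum_{j<n}|z_j-P_nz_j|+\sum_{i\ge n}|P_nz_i| .
\]
By Lemma \ref{lem.orth}, $\|R_n\|\lesssim\sum_i2^{-\beta|i-n|}\tilde c_i$, so that $\sum_nR_n^2\in L^1(I_0)$. In particular, $R_n\to0$ almost everywhere and $\sup_nR_n\in L^2(I_0)$. By the theorems of Lebesgue and of Hardy and Littlewood, $P_nF_0\to F_0$ almost everywhere and $\sup_n|P_nF_0|\in L^2(I_0)$. Finally, $|L_\var u|\le V_1/r_0$ for $\var\ge r_0$.
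\end{proof}

\section{H\"older continuous coefficients and integrable data}\label{sec.general}

Two more lemmas are needed for Theorem \ref{thm.main}. The first one allows us to treat the coefficient as a perturbation. The second one reduces integrable data to bounded data.

\subsection{Differentiability of order less than one}
The next proof follows the difference quotient method of Brasco \& Lindgren \cite{BrLi17} and of \cite{BLS18}. For related estimates, often sharper, see Diening \& Nowak \cite{DiNo23} and Diening, Kim, Lee \& Nowak \cite{DKLN24}. We include the argument in order to cover our kernels for all $p$.

Write $u\in\mathcal N^{\tau}_q$ if $u\in L^q_{loc}(U)$ and $\|D_hu\|_{L^q(C)}=O(|h|^\tau)$ as $h\to0$, for every compact $C\subseteq U$. Put
\[
\sigma=\min\{1,\theta p/(p-1)\}>\theta,\qquad r_*=\max\{2,p'\},\qquad q_*=(p-1)r_* .
\]

\begin{lemma}\label{lem.boot}
Let $K$ be $\alpha$-regular in $U$ for some $\alpha>0$. Let $u$ be a weak solution such that $f$ and all tails belong to $L^{r_*}_{loc}(U)$. Then $u\in\mathcal N^\tau_{q_*}$ for every $\tau<\sigma$.
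\end{lemma}

\begin{proof}
We know that $u\in\mathcal N^\theta_p$. Suppose that $u\in\mathcal N^\tau_q$, where either $(\tau,q)=(\theta,p)$, or $\theta<\tau<\sigma$ and $p\le q\le q_*$. Let $0<\mu<\min\{\alpha,\theta p-\tau(p-1)\}$. We claim that
\begin{equation}\label{eq.gain}
u\in\mathcal N^{\tau'}_q\qquad\text{whenever }\tau'<1\text{ and }\tau'\le\tau+\mu/(2q).
\end{equation}
We localize as in Section \ref{sec.main}; norms of $D_lu$ are taken over $B_{10}$. Put $r=q/(p-1)$ and $\beta=q-p+1\ge1$, so that $r'=q/\beta$. By \eqref{eq.far}, $F\in L^r(B_{10})$.

{\bf Step 1: the test function.} Let $t=|h|$ be small. Let $\psi$ be the function $|s|^{\beta-1}s$ truncated at the levels $\pm n$; no constant will depend on $n$. Choose $0\le\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and put $z=\eta\,\psi(D_hu)$ and $w=D_{-h}z$. By H\"older's inequality,
\[
\|w\|_{r'}\lesssim t^{\tau\beta},\qquad\|D_lw\|_{r'}\lesssim|l|\,t^{\tau\beta}+t^{\tau(\beta-1)}\|D_lu\|_q,\qquad\|G_l\|_r=\|D_lu\|_q^{p-1}\lesssim|l|^{\tau(p-1)} .
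\]
Let $b_t$ be the mollification of $x\mapsto1/a(x,x)$ at scale $t$. Then
\[
|a(x,x+l)D_l(b_tw)(x)-D_lw(x)|\lesssim(t+|l|)^\alpha\big(|D_lw(x)|+\min\{1,|l|/t\}\,|w(x+l)|\big).
\]
Multiply this by $|G_l(x)|$ and integrate with respect to $\mathrm dx\ud\nu(l)$. The part $|l|>t$ is at most a multiple of
\[
t^{\tau\beta}\int_{|l|>t}|l|^{\mu+\tau(p-1)}\ud\nu(l)\lesssim t^{\mu+\tau q-\theta p}.
\]
The part $|l|\le t$ is $\lesssim t^{\alpha+\tau q-\theta p}$. Here we use $1+\tau(p-1)>\theta p$ and
\[
\int_{|l|\le t}\|D_lu\|_q^p\ud\nu(l)\lesssim t^{(\tau-\theta)p};
\]
for $(\tau,q)=(\theta,p)$, the latter is the assumption $u\in W^\theta_{p,loc}$. Also $|\int Fb_tw|\lesssim t^{\tau\beta}\le t^{\mu+\tau q-\theta p}$. Therefore \eqref{eq.local} with $v=b_tw\in\mathcal T$ gives
\[
\iint D_hG_l\,D_lz\ud x\ud\nu(l)=\iint G_l\,D_lw\ud x\ud\nu(l)\lesssim t^{\mu+\tau q-\theta p}.
\]

{\bf Step 2: second differences.} One has $D_lz=\eta\,D_l\psi(D_hu)+\psi(D_hu(\cdot+l))D_l\eta$. The second term contributes $O(t^{\tau\beta})$ to the last integral. The first term has the sign of $\delta=D_lD_hu$, and so does $D_hG_l$. Thus we may restrict the integral to $x\in B_1$ and $|l|\le t$, and let $n\to\infty$. With the untruncated $\psi$,
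\[
t^{-N}\int_{|l|\le t}\int_{B_1}D_hG_l\;D_l\psi(D_hu)\ud x\ud l\lesssim t^{\mu+\tau q}.
\]
If $p\ge2$, the integrand is $\gtrsim|\delta|^q$. If $p<2$, then $q=p$ and $\beta=1$, the integrand is comparable to $(|D_lu|+|\delta|)^{p-2}\delta^2$, and we apply H\"older's inequality with exponents $2/p$ and $2/(2-p)$. In both cases
\[
t^{-N}\int_{|l|\le t}\|D_lD_hu\|_{L^q(B_1)}^q\ud l\lesssim t^{\tau q+\mu/2}.
\]
Average the identity $D_h^2u(x)=D_lD_hu(x)-D_{l-h}D_hu(x+h)$ over all $l$ with $|l|\le t$ and $|l-h|\le t$. This gives $\|D_h^2u\|_{L^q(B_{1/2})}\lesssim|h|^{\tau'}$. Since $2D_h=D_{2h}-D_h^2$,
\[
\|D_hu\|_{L^q(B_{1/2})}\le\tfrac12\|D_{2h}u\|_{L^q(B_{1/2})}+C|h|^{\tau'} .
\]
As $\tau'<1$, iteration proves \eqref{eq.gain}.

{\bf Step 3: iteration.} The gain in \eqref{eq.gain} can be kept bounded below as long as $\tau$ stays away from $\sigma$. Hence $u\in\mathcal N^\tau_q$ for all $\tau<\sigma$. Apply the embedding $B^\tau_{q,\infty}(\R^N)\subseteq B^{\tau-N/q+N/q_1}_{q_1,\infty}(\R^N)$, $q_1\ge q$, to cut-offs of $u$ (Triebel \cite[2.7.1]{Tr83}). If $1/q-1/q_1\le(\sigma-\theta)/(2N)$, it gives $u\in\mathcal N^{\tau_1}_{q_1}$ for some $\tau_1>\theta$. After finitely many repetitions one reaches $q=q_*$.
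\end{proof}

\subsection{Truncation of the right hand side}
Assume that $K(x,y)\approx|x-y|^{-N-\theta p}$ on $B_2\times B_2$, and put
\[
\E_0(v)=\frac1{2p}\iint_{B_2\times B_2}K(x,y)|v(x)-v(y)|^p,\qquad\mathcal X=\{z\in W^\theta_p(B_2):z=0\text{ outside }B_1\}.
\]
The next lemma relies on the $L^1$-estimates of Brezis \& Strauss \cite{BrSt73}. Obstacle problems have recently served in a similar way, as a replacement for the Calder\'on--Zygmund decomposition in linear problems; see Spector \& Stockdale \cite{SpSt26}, Chen, Chewi, Lu \& Zhang \cite{CCLZ26} and their references.

\begin{lemma}\label{lem.trunc}
Let $u\in W^\theta_p(B_2)$ and $F\in L^1(B_1)$ satisfy $\E_0'(u)z=\int Fz$ for all bounded $z\in\mathcal X$. Then for every $\lambda>0$ there are $u_\lambda\in u+\mathcal X$ and $F_\lambda\in L^\infty(B_1)$ with the following properties.
\begin{itemize}
\item[(a)] $\E_0'(u_\lambda)z=\int F_\lambda z$ for all $z\in\mathcal X$, $|F_\lambda|\le\lambda$, and $\|F_\lambda\|_1\le\|F\|_1$.
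\item[(b)] With $O_\lambda=\{u\ne u_\lambda\}$ and $H_\lambda(x,y)=K(x,y)[J(u(x)-u(y))-J(u_\lambda(x)-u_\lambda(y))]$,
\[
\lambda|O_\lambda|+\int_{B_2\setminus O_\lambda}\int_{O_\lambda}|H_\lambda(x,y)|\ud y\ud x\le\int_{O_\lambda}|F| .
\]
\item[(c)] $F_\lambda\to F$ in the sense of distributions as $\lambda\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We use twice that weak convergence $v_n\rightharpoonup v$ in $u+\mathcal X$, together with $\limsup\E_0(v_n)\le\E_0(v)$, implies $\E_0'(v_n)\to\E_0'(v)$. This follows from the uniform convexity of $L^p$.

(a) Let $\pi_n(s)=\max\{-1,\min\{ns,1\}\}$ and $\Pi_n(s)=\int_0^s\pi_n$. Let $w_n$ minimize $\E_0(u-w)+\lambda\int\Pi_n(w)$ over $w\in\mathcal X$. Then $\E_0'(u-w_n)z=\int f_nz$ for $z\in\mathcal X$, where $f_n=\lambda\pi_n(w_n)$. By the monotonicity of $J$,
\[
0\le\big(\E_0'(u)-\E_0'(u-w_n)\big)\pi_i(w_n)=\int(F-f_n)\,\pi_i(w_n).
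\]
Letting $i\to\infty$ gives $\|f_n\|_1\le\|F\|_1$.

Since $\Pi_n\to|\cdot|$ uniformly, $(w_n)$ is a minimizing sequence for $\E_0(u-w)+\lambda\|w\|_1$. Along a subsequence, it converges to a minimizer $w$ weakly in $\mathcal X$, in $L^1$ and almost everywhere, and $(f_n)$ has a weak$^*$ limit $F_\lambda$ in $L^\infty$. Moreover, $\E_0(u-w_n)\to\E_0(u-w)$. So (a) holds for $u_\lambda=u-w$, and $F_\lambda=\lambda\sgn w$ on $O_\lambda$.

(b) Subtracting the equations for $u$ and $u_\lambda$, we find
\[
\frac12\iint_{B_2\times B_2}H_\lambda(x,y)\big(\pi_i(w(x))-\pi_i(w(y))\big)=\int(F-F_\lambda)\,\pi_i(w).
\]
The integrand on the left is nonnegative. As $i\to\infty$, it tends to $|H_\lambda(x,y)|$ if exactly one of $x$, $y$ lies in $O_\lambda$. The right hand side tends to $\int_{O_\lambda}F\sgn w-\lambda|O_\lambda|$. Now apply Fatou's lemma.

(c) Minimality gives $\E_0(u_\lambda)+\lambda\|u-u_\lambda\|_1\le\E_0(u)$. Hence $u_\lambda\rightharpoonup u$ and $\E_0'(u_\lambda)\to\E_0'(u)$.
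\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.main}]
We localize as in Section \ref{sec.main}.

{\bf Part I: both assertions under the hypotheses of (b).} We first check that
\begin{equation}\label{eq.V}
|u|^{p-1},\ V_\alpha\in L^2(B_{10}).
\end{equation}
If $p<2$ and $\alpha>\theta$, then H\"older's inequality gives $V_\alpha^{p'}\lesssim\int|D_hu|^p\ud\nu(h)$, so both functions lie in $L^{p'}(B_{10})\subseteq L^2(B_{10})$. In all other cases Lemma \ref{lem.boot} applies. Condition \eqref{eq.alpha} says precisely that $\alpha+\sigma(p-1)>\theta p$. For $\tau$ close to $\sigma$ we therefore have
\[
\|V_\alpha\|_{L^{r_*}(B_{10})}\lesssim\int|h|^{\alpha+\tau(p-1)}\ud\nu(h)<\infty .
\]
This proves \eqref{eq.V}. By \eqref{eq.far}, $F\in L^2(B_{10})$.

Let $b(x)=1/a(x,x)$ and
\[
R_\var(x)=-\int_{|h|>\var}\big(a(x,x+h)b(x)-1\big)G_h(x)\ud\nu(h)\qquad(\var\ge0).
\]
Then $|R_\var|\lesssim V_\alpha$, and $R_\var\to R_0$ almost everywhere. For $v\in C_c^\infty(B_{10})$ one may insert $bv$ in \eqref{eq.local}: mollify $b$ and use dominated convergence, with the majorant $C|h|^\alpha|G_h|$. Moreover,
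\[
a(x,x+h)D_h(bv)(x)=D_hv(x)+\big(a(x,x+h)b(x+h)-1\big)v(x+h)-\big(a(x,x+h)b(x)-1\big)v(x).
\]
By antisymmetry, the last two terms give equal contributions. Hence
\[
\frac12\iint G_hD_hv\ud x\ud\nu(h)=\int(bF-R_0)\,v ,
\]
and this extends to $v\in\mathcal T$. As $V_1\le V_\alpha$, condition \eqref{cond.model} holds with $bF-R_0$ in place of $F$. For $\var<1$,
\[
b\,(A_\var u-A_1u)=L_\var u+R_\var .
\]
By Theorem \ref{thm.model} and \eqref{eq.far}, $\sup_\var|A_\var u|\in L^2(I_0)$ and $A_\var u\to F+A_1u=f$ almost everywhere in $I_0$. Convergence in $L^2(I_0)$ follows by dominated convergence.

{\bf Part II: assertion (a) in general.} The function $u$ satisfies the hypothesis of Lemma \ref{lem.trunc} with
\[
F(x)=f(x)-\int_{\R^N\setminus B_2}K(x,y)J(u(x)-u(y))\ud y .
\]
Let $\tilde A_\var$ be the truncated operators of the kernel $K1_{B_2\times B_2}$. We have to show that $\tilde A_\var u\to F$ almost everywhere in $B_1$.

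For this kernel, $u_\lambda$ is a weak solution in $B_1$ with bounded right hand side and bounded tails. By Part I, $\tilde A_\var u_\lambda\to F_\lambda$ almost everywhere in $B_1$. If neither $x$ nor $y$ lies in $O_\lambda$, then $H_\lambda(x,y)=0$. So by Lemma \ref{lem.trunc} (b), the limit
\[
\tilde F(x):=\lim_{\var\to0+}\tilde A_\var u(x)=F_\lambda(x)+\int_{O_\lambda}H_\lambda(x,y)\ud y
\]
exists for almost every $x\in B_1\setminus O_\lambda$. Since $|O_\lambda|\le\|F\|_1/\lambda$, the function $\tilde F$ is defined almost everywhere in $B_1$. Again by Lemma \ref{lem.trunc} (b),
\[
\|F_\lambda-\tilde F\,1_{B_1\setminus O_\lambda}\|_{L^1(B_1)}\le\int_{O_\lambda}|F|\longrightarrow0\qquad(\lambda\to\infty).
\]
As $\|F_\lambda\|_1\le\|F\|_1$, Fatou's lemma gives $\tilde F\in L^1(B_1)$. Consequently $F_\lambda\to\tilde F$ in $L^1(B_1)$, and $\tilde F=F$ by Lemma \ref{lem.trunc} (c).
\end{proof}

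\section{Examples and Remarks}\label{sec.examples}

We finally show that the condition \eqref{eq.alpha} cannot be relaxed. Let $\Omega=\hO=\R^N$ and $\bS=\R^N\times\R^N$.

\begin{theorem}\label{thm.sharp}
For all $N$, $p$ and $\theta$ there is a symmetric, uniformly continuous function $a:\R^N\times\R^N\to[\frac12,\frac32]$, which is of class $C^{0,\alpha_0}$ if $\alpha_0>0$, with the following property. For the kernel $a(x,y)|x-y|^{-N-\theta p}$ there are $(u,f)\in\partial_j\E$ and a ball $B$ such that $\lim_{\var\to0+}A_\var u(x)$ fails to exist for almost every $x\in B$. Moreover, $A_\var u$ does not converge in measure on $B$.
\end{theorem}

In the rest of this section $\kappa(h)=|h|^{-N-\theta p}$. We first choose the function $u$.

\begin{lemma}\label{lem.u}
There are $u\in C_c(\R^N)\cap W^\theta_p(\R^N)$ and $F\in L^2(\R^N)$ with $\frac12\iint G_hD_hv\ud x\ud\nu(h)=\int Fv$ for all $v\in C_c^\infty(\R^N)$, and such that
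\begin{itemize}
\item[(a)] if $\omega<0$, then $u\in C^2_c(\R^N)$ and $\partial_1u\ne0$ almost everywhere in $B_1$;
\item[(b)] if $\omega\ge0$, then $\int|G_h(x)|\ud\nu(h)=\infty$ for all $x$ in some closed ball.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf First case: $\omega\le0$.} Let $u(x)=((1-|x|^n)^+)^n$, where $n\ge4$ is even and $n(p-1)>\theta p$. Let $d=d(x)$ be the distance to $\{0\}\cup(\R^N\setminus B_1)$. Then $|\nabla u|\approx d^{n-1}$ and $|\nabla^2u|\lesssim d^{n-2}$. For $|h|>d$ one has $|G_h|\lesssim|h|^{n(p-1)}$. For $|h|\le d$, \eqref{g1} and \eqref{g4} give
\[
|G_h-J(\nabla u\cdot h)|\lesssim m(\nabla u,h/|h|)\,d^{n(p-1)-p}|h|^p ,
\]
and the $\nu$-integral of this over $\{|h|\le d\}$ is $\lesssim d^{n(p-1)-\theta p}\lesssim1$. So the functions $L_\var u$, which vanish outside $B_2$, converge boundedly. Their limit is the required $F$. If $\omega=0$, the integral in (b) diverges wherever $\nabla u\ne0$.

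{\bf Second case: $\omega>0$.} Now $\theta<\sigma=\theta p/(p-1)<1$. For a Lipschitz function $v$ supported in $B_1$, the integral $L_0v$ converges absolutely. Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and put $w_\rho=\rho^\sigma\zeta\sin(x_1/\rho)$. Then $|D_hw_\rho|\lesssim\rho^\sigma\min\{1,|h|/\rho\}$. Hence $\int|D_hw_\rho|^{p-1}\ud\nu(h)\lesssim1$, and $w_\rho\to0$ uniformly and in $W^\theta_p$ as $\rho\to0$. It follows that $L_0w_\rho$ is bounded in $L^2$ and tends weakly to $0$.

For fixed $v$ and $t>0$, the difference $L_0(v+tw_\rho)-L_0v-t^{p-1}L_0w_\rho$ tends to $0$ uniformly. Indeed, the integrand tends to $0$ uniformly, and near $h=0$ one uses, as in Brezis \& Lieb \cite{BrLi83}, the inequality
\[
|J(s+s')-J(s)-J(s')|\le\vartheta|s'|^{p-1}+C_\vartheta|s|^{p-1}\qquad(\vartheta>0).
\]
Therefore
\[
\limsup_{\rho\to0}\|L_0(v+tw_\rho)\|_2^2\le\|L_0v\|_2^2+Ct^{2(p-1)} .
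\]

Let $t_j=j^{-1/(p-1)}$, and fix a small $\vartheta>0$. Choose inductively $\rho_1<1/8$ and $\rho_{j+1}<\rho_j/2$ so small that the following holds:
\begin{itemize}
\item the series $u=\sum_jt_jw_{\rho_j}$ converges uniformly and in $W^\theta_p$;
\item its partial sums satisfy $\|L_0u_j\|_2^2\le\|L_0u_{j-1}\|_2^2+2Cj^{-2}$;
\item $|D_h(u-t_jw_{\rho_j})|\le\vartheta t_j\rho_j^\sigma$ for $|h|\le2\rho_j$.
\end{itemize}
The last requirement can be met because $u_{j-1}$ is Lipschitz, $\sigma<1$, and the later terms can be made uniformly small. A weak limit point of $(L_0u_j)$ in $L^2$ is the required $F$. For $|x|\le1/4$, the integral of $|D_hw_{\rho_j}(x)|^{p-1}$ over $\{\rho_j<|h|<2\rho_j\}$ is bounded below, by scaling and periodicity. If $\vartheta$ is small, the integral of $|G_h(x)|$ over this annulus is thus $\gtrsim1/j$. This proves (b).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.sharp}]
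Take $u$ and $F$ from Lemma \ref{lem.u}. By Theorem \ref{thm.main}, $L_\var u\to F$ almost everywhere. We shall have $a=1$ for $|x-y|\ge1$, so that $A_\var u=A_1u+L_\var u+R_\var$ for $\var<1$, where $A_1u\in L^2(\R^N)$ and
\[
R_\var(x)=\int_{|x-y|>\var}(a(x,y)-1)\,J(u(x)-u(y))\,\kappa(x-y)\ud y .
\]
The functions $R_\var$ vanish outside a fixed ball. It suffices to find $a$, null sequences $(\var_j)$, $(\var_j')$, and $\Lambda_j\to\infty$ such that
\begin{equation}\label{eq.osc}
(R_{\var_j})\text{ converges uniformly},\qquad R_{\var_j'}(x)-R_{\var_j}(x)-c(x)\cos(\Lambda_jx_1)\to0\text{ uniformly},
\end{equation}
where $c\ne0$ almost everywhere in a ball $B$.

Indeed, the first property shows that $u$ is a weak solution with $f=A_1u+F+\lim_jR_{\var_j}\in L^2(\R^N)$. The space $C_c^\infty(\R^N)$ is dense in $W$: approximate $v$ by $\sgn(v)\min\{(|v|-1/n)^+,n\}\in W^\theta_p\cap L^2$, then cut off and mollify. So $(u,f)\in\partial_j\E$. The second property excludes convergence in measure on any $Z\subseteq B$ with $|Z|>0$, since $\int_Z\cos^2(\Lambda_jx_1)\ud x\to|Z|/2$.

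{\bf First case: $\omega<0$, that is, $\alpha_0=-\omega>0$.} Choose $\chi\in C_c^\infty(]\frac12,1[)$, small in the supremum norm, with $\int_0^1\chi(s)s^\omega\ud s=0$ and $\int_{3/4}^1\chi(s)s^\omega\ud s\ne0$. With $\var_j=2^{-j}$ put
\[
a(x,y)=1+\sum_{j\ge0}\var_j^{\alpha_0}\,\tilde\chi\Big(\frac{y-x}{\var_j}\Big)\sin\frac{x_1+y_1}{\var_j},\qquad\tilde\chi(e)=\chi(|e|)\,\frac{e_1}{\sin e_1}.
\]
The function $\tilde\chi$ is smooth and even. The terms have disjoint supports and are bounded in $C^{0,\alpha_0}$. So $a$ is symmetric and of class $C^{0,\alpha_0}$.

In the $j$-th term substitute $y=x+\var_je$. Then $J(u(x)-u(y))=-\var_j^{p-1}(J(\nabla u(x)\cdot e)+O(\var_j^\gamma))$ uniformly, and
\[
\sin\frac{x_1+y_1}{\var_j}=\sin\frac{2x_1}{\var_j}\cos e_1+\cos\frac{2x_1}{\var_j}\sin e_1 .
\]
The first summand is even in $e$, so it contributes only to the error. Hence, for $t\in[\frac12,1[$,
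\[
R_{t\var_j}(x)-R_{\var_j}(x)=-\cos\frac{2x_1}{\var_j}\int_{|e|=1}e_1J(\nabla u(x)\cdot e)\ud e\int_t^1\chi(s)s^\omega\ud s+O(\var_j^\gamma).
\]
The spherical integral is a positive multiple of $|\nabla u|^{p-2}\partial_1u$. The choices $t=\frac12$ and $t=\frac34$ give \eqref{eq.osc}, with $\var_j'=\frac34\var_j$ and $B=B_1$.

{\bf Second case: $\omega\ge0$, that is, $\alpha_0=0$.} Let $B'$ be the closed ball from Lemma \ref{lem.u} (b), and let $\pi_i$ be as in the proof of Lemma \ref{lem.trunc}. By monotone convergence and the compactness of $B'$, we can choose inductively radii $1=\rho_2>\rho_3>\dots\to0$, functions $\chi_n\in C_c(]\rho_{n+1},\rho_n[)$ with values in $[0,1]$, and integers $i_n$, such that $s_n(x,y)=\chi_n(|x-y|)\,\pi_{i_n}(u(x)-u(y))$ satisfies
\[
M_n(x):=\int s_n(x,y)J(u(x)-u(y))\,\kappa(x-y)\ud y\ge4n\qquad(x\in B').
\]
The functions $s_n$ and $M_n$ are continuous, and $s_n$ is antisymmetric. Let $\zeta$ be continuous and supported in the interior of $B'$, with $0\le\zeta\le1$ and $\zeta=1$ on a ball $B$. For $n\in\{2j,2j+1\}$ put $b_n=(-1)^n\zeta\cos(\Lambda_jx_1)/M_n$, and let
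\[
a(x,y)=1+\sum_{n\ge2}s_n(x,y)\big(b_n(x)-b_n(y)\big).
\]
The terms are symmetric and continuous, have disjoint compact supports, and are bounded by $1/(2n)$. So $a$ is uniformly continuous with values in $[\frac12,\frac32]$. Moreover,
\[
R_{\rho_{n+1}}(x)-R_{\rho_n}(x)=(-1)^n\zeta(x)\cos(\Lambda_jx_1)-\int s_n(x,y)\,b_n(y)J(u(x)-u(y))\,\kappa(x-y)\ud y .
\]
By the Riemann--Lebesgue lemma, which is uniform on compact subsets of $L^1$, the last integral is uniformly bounded by $2^{-n}$ if $\Lambda_j\ge j$ is large enough. The leading terms cancel in pairs. This gives \eqref{eq.osc} with $\var_j=\rho_{2j}$ and $\var_j'=\rho_{2j+1}$.
\end{proof}

\begin{remark}
We close with three comments.
\begin{enumerate}
\item The functions in Theorem \ref{thm.sharp} are strong solutions in the sense of Section \ref{sec.abstract}, by Theorem \ref{thm.abstract}. Already for $p=2$, that notion is therefore strictly weaker than convergence almost everywhere or in $L^1_{loc}$.
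\item For $\theta p>p-1$ the function $u$ in the counterexample is of class $C^2$. Thus the second case of \cite[Lemma 3.9]{ChWa26} needs a hypothesis on $k$ beyond symmetry and the bounds in \eqref{eq.model}. The cancellation in its proof uses $k(x,x+h)=k(x,x-h)$.
\item Theorem \ref{thm.main} is restricted to power nonlinearities on $\R^N$; for general $\Phi$ we have proved only Theorem \ref{thm.abstract}. If $p<2$, $\alpha_0<\alpha\le\theta$ and $f\in L^2_{loc}$, we obtain convergence almost everywhere, but we do not know whether it also holds in $L^2_{loc}$.
\end{enumerate}
\end{remark}

\end{document}
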